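# Golden parachutes and the existence of optimal contracts in Sannikov's problem with accidents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sannikov's principal–agent problem with accidents and unequal discount rates. We prove regularity of the value function and construct optimal contracts using public randomisation. When the discount rates are equal or close, accidents force every profitable optimal contract to contain a golden parachute. Without accidents, an agent who is more impatient than the principal is never retired and never dismissed from a profitable project. For unpreventable accidents we find the sharp asymptotic boundary between these regimes. Finally, we show that randomisation cannot be removed: with an impatient agent and a positive marginal cost of effort, a profitable project admits no optimal contract adapted to the output.

## 1. Introduction

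In Sannikov's model [11], a risk-neutral principal with discount rate $\rho$ employs a risk-averse agent with discount rate $r$, whose effort is hidden. Let $\beta$ be the marginal cost of effort at zero. For $r=\rho$ and $\beta>0$, Sannikov found that employment ends either in dismissal or in a *golden parachute*, meaning that the agent stops working for good but is still paid.

**Previous results.** Possamaï and Touzi [8] made this analysis rigorous and allowed $r\ne\rho$. They showed that there is no golden parachute if $\beta=0$. For $r\le\rho$ and $\beta>0$ they showed, outside a degenerate regime, that the value equals the retirement value at large promised utilities. For $r>\rho$ they left open whether these two functions meet.

Possamaï and Rossato [7] added accidents of mean size $m$, whose frequency the agent can reduce. They described the value through an integro-differential equation. They left three questions open, even for $r=\rho$: regularity of the value, existence of an optimal contract, and optimality of a golden parachute.

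Other recent existence and regularity results concern a finite horizon. Kršek and Possamaï [6] use measure-valued controls, and Hernández Santibáñez [5] treats jumps under exponential utility. The papers [1, 2, 9] treat Brownian models with special cost structures.

**New results.** Theorem 1 gives regularity and optimal randomised contracts. Theorems 2 and 3 give the following answers to whether a profitable optimal contract has a golden parachute.

| | $m=0$ | $m>0$ |
|---|---|---|
| $r<\rho$, $\beta>0$ | yes (cf. [8]) | yes |
| $r<\rho$, $\beta=0$ | no [8] | no for small $m$; yes for $\rho$ near $r$ |
| $r=\rho$ | iff $\beta>0$ [8, 11] | always |
| $r>\rho$ | never | no for small $m$; yes for $\rho$ near $r$ |

Theorem 4 locates the transition in the last row at $m\sim c_*(r/\rho-1)^2$. Theorem 5 shows that the existence question, as originally posed, has a negative answer.

The obstruction to existence is a sticky reflection of the agent's continuation utility. Sticky contracts occur in other settings in Zhu [14] and Grochulski–Zhang [4], and sticky Brownian motion is known to have no strong solution [3]. Our proof adapts the coupling method of Tsirelson [12] and Warren [13].

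## 2. Model and results

### The data

Put $\delta=r/\rho$. Let $u$ be the agent's utility and $F=-u^{-1}$. We assume that $F\in C^1[0,\infty)\cap C^2(0,\infty)$ is strictly decreasing and strictly concave, that $F(0)=0$, and that
$$C^{-1}y^\gamma-C\le -F(y)\le C(1+y^\gamma),\qquad \gamma>1,\quad\gamma\delta>1.$$
The problem degenerates when $\gamma\delta\le1$ [7, 8].

Effort is a pair $(a,b)\in A\times B$, where $A\subset[0,\bar a]$ and $B\subset(0,m]$ are compact, $\bar a>0$, $0\in A$ and $m\in B$. Output has drift $a$ and volatility $\sigma>0$. It suffers i.i.d. losses of mean $m$ at rate $\lambda(b)=b/m$. The accident-free model is $m=0$, $B=\{0\}$, $\lambda=0$.

The cost $h$ is $C^2$ and strictly convex on the convex hull of $A\times B$. It is strictly increasing in $a$, strictly decreasing in $b$, and $h(0,m)=0$. The agent is *idle* when $(a,b)=(0,m)$, and *works* otherwise. Set
$$\beta=\inf_{(a,b)\in A\times B\setminus\{(0,m)\}}\frac{h(a,b)}{a+m-b}.$$

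### Contracts

A *contract with promise $y$* lives on a filtered space carrying a Brownian motion $W$ and an accident counter $N$ of intensity $\lambda(b_t)$. It consists of a stopping time $\tau\le\infty$, predictable processes $\eta\ge0,a,b,z,x$, and a càdlàg process $Y\ge0$ with $EY_0=y$ and $x\le Y_-$. On $[0,\tau]$ we require
$$dY=r(Y-\eta+h(a,b))\,dt+r\sigma z\,dW-x\,(dN-\lambda(b)dt)+dM,\tag{1}$$
$$(a,b)\in\operatorname*{argmax}_{(a',b')\in A\times B}\{a'z-\lambda(b')x/r-h(a',b')\},\tag{2}$$
$$e^{-rt}Y_t=E_t\Big[\int_t^\tau re^{-rt'}(\eta-h)\,dt'+e^{-r\tau}Y_\tau\Big].\tag{3}$$
Here $\eta$ is the utility of the wage and $Y_\tau$ that of the final lump sum. Terminal terms vanish on $\{\tau=\infty\}$. The process $M$ represents public randomisation. It is a local martingale with $[M,W]=0$ and $E[\Delta M_T\mid\mathcal F_{T-}]=0$ at each accident time $T$.

By Girsanov's theorem and (1)–(2), no deviation gives the agent more than $Y_0$. By (3), obedience gives him exactly $Y_0$. The principal receives
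$$J=E\Big[\int_0^\tau\rho e^{-\rho t}(a-b+F(\eta))\,dt+e^{-\rho\tau}F(Y_\tau)\Big].$$
Let $v(y)$ be the supremum of $J$ over contracts with promise $y$. A contract is *optimal* if $J=v(y)$. A participation constraint only adds a maximisation of $v$ over a half-line.

The reduction theorems of [7, Theorem 5.2] and [8] state that every admissible contract of those papers, together with a best response, has the form (1)–(3). Lemma 2 below shows that our larger class has the same value.

A *retirement* is a stopping time $\theta\le\tau$ together with an event in $\mathcal F_\theta$ of positive probability on which $\theta<\infty$, $Y_\theta>0$, and the agent is idle on $(\theta,\tau)$. This covers both lump sums and pensions. It is a *golden parachute* if, on that event, the agent has worked before $\theta$.

*Time-sharing* means that the agent divides his time between two regimes with $z=0$, each having its own $(b,x)$ satisfying (2). All rates are then averaged. This is a two-point relaxed control in the spirit of [6]. Our upper bounds and necessary conditions extend to it by linearity.

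### Results

**Theorem 1 (regularity and existence).** The function $v$ is concave and continuous, with $v(0)=0$. It has at most as many kinks in $(0,\infty)$ as $B$ has gaps. In particular, it is $C^1$ there if $B$ is an interval.

If $r\le\rho$ or $B=\{m\}$, an optimal contract exists for every promise. In the remaining case one exists if time-sharing is allowed.

**Theorem 2 (golden parachutes).** Let $v(y)>0$. Every optimal contract with promise $y$ has a golden parachute in each of the following cases.

(a) $m>0$ and $|\rho-r|\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on the data other than $\rho$. The parachute can then be taken to be a lump sum.

(b) $r<\rho$ and $\beta>0$.

Define
$$k(y)=\max_{\eta\ge0}\{F(\eta)-F(y)+\delta F'(y)(y-\eta)\}.$$
If $\delta\ne1$, then $k>0$ on $(0,\infty)$, because the expression in braces vanishes at $\eta=y$ with nonzero derivative. For $u(\pi)=\pi^{1/\gamma}$,
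$$k(y)=\big((\gamma-1)\delta^{\gamma/(\gamma-1)}-\gamma\delta+1\big)y^\gamma.$$

**Theorem 3 (no golden parachute).** Assume either $r>\rho$, or $r<\rho$ and $\beta=0$. Suppose that $v(y_\circ)>0$ and $m<k$ on $(y_\circ,\infty)$. Then no optimal contract has a retirement. Moreover, on $(0,\infty)$, $v$ strictly exceeds the best payoff obtainable without effort.

If in addition $m=0$ and $r>\rho$, then $v'(0+)=+\infty$, and every optimal contract with positive promise has $\tau=\infty$ almost surely.

These profitability assumptions are not vacuous. Suppose $a-m+F(h(a,m))>0$ for some $a\in A$. Take $z=h_a(a,m)$, $x=0$ and $\eta=Y+h(a,m)$, and stop when $Y$ leaves $(0,2y)$. As $\sigma\to0$ the payoff tends to $a-m+F(y+h(a,m))$, which is positive for small $y$. This also corrects the assertion that $v'(0)\le0$ when $r>\rho$, made in the arXiv versions of [7, Theorem 5.7] and [8].

In the last two theorems $B=\{m\}$ and $\beta>0$. The cost $h(a)=h(a,m)$ is held fixed as $m$ varies.

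**Theorem 4 (sharp threshold).** Assume that $F'$ is concave. Let $v_0$ be the value for $\rho=r$ and $m=0$, and fix $y$ with $v_0(y)>0$. Let $y_{gp}$ be the first positive point where $v_0=F$. Then
$$c_*=\frac{F'(y_{gp})^2}{2\,|v_0''(y_{gp}-)|}\in(0,\infty).$$
For each $\varepsilon>0$, and all $(\rho,m)$ sufficiently close to $(r,0)$ with $\rho<r$:

- if $m\ge(c_*+\varepsilon)(\delta-1)^2$, every optimal contract with promise $y$ has a golden parachute;
- if $m\le(c_*-\varepsilon)(\delta-1)^2$, none has.

Call a contract *classical* if its filtration is generated by the output, an initial random variable, and finitely many Brownian motions and compound Poisson processes, all independent under zero effort. All contracts of [7, 8] are classical.

**Theorem 5 (non-existence).** Let $r>\rho$, and suppose that $\max v>0$ when $m=0$. There is $m_0>0$ such that, for $0\le m<m_0$ and every $y$ with $v(y)>0$, no classical contract with promise $y$ is optimal. For $m=0$ this holds for every $y>0$.

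The remark ending Section 7 transfers Theorems 4 and 5 to the prevention cost used in the examples of [7]. We do not give an explicit parachute criterion outside the ranges above. Nor do we decide when randomisation is needed for $r\le\rho$.

## 3. The value function

### Notation

For sufficiently large constants $\bar z,\bar x$, truncating $z$ to $[0,\bar z]$ and $x$ to $[0,\bar x]$ preserves (2). We take $\bar x=0$ if $B=\{m\}$. Condition (2) is also preserved by setting $z=0$ when $a=0$, and $x=0$ when $b=m$. Along a contract, the formulas below use these *reduced* values of $z$ and $x$.

Let $K$ be the compact set of $(a,b,z,x)\in A\times B\times[0,\bar z]\times[0,\bar x]$ satisfying (2). A *control at $y$* is a number $\eta\ge0$ together with an element of $K$ having $x\le y$. It is *degenerate* if $z=0$, which forces $a=0$. Write
$$s=r\sigma z,\qquad \mu=r(y-\eta+h)+\lambda x,$$
$$\mathcal Aw(y)=\tfrac12s^2w''(y)+\mu w'(y)+\lambda(w(y-x)-w(y)),$$
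$$\Psi_w(y,p)=\rho(a-b+F(\eta)-w(y))+\mu p+\lambda(w(y-x)-w(y)),$$
$$\mathcal Lw(y)=\tfrac12s^2w''(y)+\Psi_w(y,w'(y)).$$
First derivatives of concave functions are right derivatives. Since $\Psi_w\to-\infty$ as $\eta\to\infty$, locally uniformly in $(y,p)$, we may treat $\eta$ as bounded in compactness arguments.

A *supersolution* is a concave $w$ with $F\le w\le\bar a$ such that $\mathcal Lw(y)\le0$ for almost every $y$ and all controls at $y$. It suffices to check controls with $x<y$. Indeed, a control with $x=y$ is a limit of such controls unless $y$ is a local minimum value of $x$ on $K$, and there are only countably many such values.

### Verification

We consider only contracts with $J>-\infty$. Since $\gamma r>\rho$, Hölder's inequality in (3) gives
$$e^{-\rho t}Y_t^\gamma\le C\,E_t\Big[\int_t^\tau e^{-\rho t'}\eta^\gamma dt'+e^{-\rho\tau}Y_\tau^\gamma\Big].$$
Thus $e^{-\rho t}Y_t^\gamma$ is of class (D), and it tends to zero on $\{\tau=\infty\}$. Moreover,
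$$F(y)\le v(y)\le C-y^\gamma/C,\tag{4}$$
with $C$ locally uniform in $\rho$.

Let $w\in C^2[0,\infty)$ be concave, with $|w|\le C(1+y^\gamma)$. Put $\bar Y_t=Y_{t-}-x_t\Delta N_t$ and define the nondecreasing process
$$D^w_t=\tfrac12\int_0^t|w''(Y)|\,(d\langle Y^c\rangle-s^2dt')+\sum_{0<t'\le t}\big[w(\bar Y)+w'(\bar Y)(Y-\bar Y)-w(Y)\big]_{t'}.$$
Itô's formula shows that
$$w(Y)-\int\mathcal Aw(Y)\,dt+D^w\quad\text{is a local supermartingale.}\tag{5}$$
Indeed, apart from local martingales, the only remaining term is $\sum(w'(\bar Y)-w'(Y_-))(Y-\bar Y)$. It charges only accidents with $x>0$. At these, the first factor is nonnegative and the second has nonpositive conditional mean.

**Lemma 1.** If $w$ is a supersolution, every contract satisfies $J\le Ew(Y_0+)$.

*Proof.* Let $w_\varepsilon(y)=\int w(y+\varepsilon\xi)\varphi(\xi)d\xi$, where $\varphi$ is a smooth probability density with compact support in $(0,1)$. Apply the supersolution inequality at $y+\varepsilon\xi$ with $\eta+\varepsilon\xi$ in place of $\eta$. This leaves $\mu$ unchanged. The singular part of $w''$ is nonpositive, so averaging gives
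$$\mathcal Lw_\varepsilon\le\rho(F(\eta)-F(\eta+\varepsilon))\le C\varepsilon(1+\eta^\gamma)$$
for every $y\ge0$ and every control. By (5) and the class (D) property,
$$J\le Ew_\varepsilon(Y_0)+E\int_0^\tau e^{-\rho t}\big(\mathcal Lw_\varepsilon(Y)\,dt-dD^{w_\varepsilon}\big)+E\big[e^{-\rho\tau}(F-w_\varepsilon)(Y_\tau)\big].\tag{6}$$
Let $\varepsilon\to0$. ∎

Call a contract *simple* if it is adapted to the output, $M=0$, and $\tau,Y,\eta,z,x$ are bounded.

**Lemma 2.** The function $v$ is the least supersolution. It is continuous, $v(0)=0$, and $v$ is the supremum of $J$ over simple contracts.

*Proof.* Let $V$ be the supremum over simple contracts, so that $F\le V\le\bar a$. Adding $\varepsilon\in[0,1]$ to both $\eta$ and $Y$ preserves (1)–(3), and lowers $J$ by at most $C\varepsilon(1+|J|)$. Hence $V(y)+Cy$ is nondecreasing on each bounded interval, for a suitable $C$.

At the end of a simple contract we may round $Y_\tau$ down to a finite grid, and continue with a shifted, nearly optimal simple contract for that grid point. Let the grids increase to a dense set containing $0$ and all discontinuities of $V$. This gives
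$$V(y)\ge E\Big[\int_0^\tau\rho e^{-\rho t}(a-b+F(\eta))dt+e^{-\rho\tau}V(Y_\tau)\Big].\tag{7}$$

Use $z=n$ and $x=\eta=0$ until time $1/n$ or the exit from an interval containing $y$. As $n\to\infty$, (7) shows that $V$ is concave.

Next take a point $y$ where $V$ has a second-order expansion, and a constant control with $x<y$. Stop at time $t$, at the first accident, or on leaving a small interval around $y$. Letting $t\to0$ in (7) gives $\mathcal LV(y)\le0$. So $V$ is a supersolution. By Lemma 1, $v=V$ on $(0,\infty)$, and $v$ lies below every supersolution there.

It remains to show that $V(0+)\le0$. Let $\phi=ny^\alpha$ and $w=\min(\bar a,\varepsilon+\phi)$. Clearly $\mathcal Lw\le0$ where $w=\bar a$. Comparing with idleness in (2) gives $\mu\le(r+1)y+\bar as/\sigma$. Also
$$\frac{\bar as}\sigma\phi'+\frac{s^2}4\phi''\le\frac{\bar a^2\alpha}{\sigma^2(1-\alpha)}\phi.$$
For small $\alpha>0$ we therefore have $\mathcal Lw\le\rho(a-\varepsilon)+s^2\phi''/4$ where $w<\bar a$. If $a>\varepsilon$, then (2) bounds $s$ below by a positive constant. So $w$ is a supersolution for large $n$, and $V(0+)\le\varepsilon$. ∎

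From now on $p=v'(y)$, $\Psi=\Psi_v(y,p)$ and $S=\{v=F\}$.

**Lemma 3.** Every optimal contract has the following properties.

(a) $Y_\tau\in S$ on $\{\tau<\infty\}$, and $v$ is affine between $y$ and $Y_0$. The principal's continuation payoff at a stopping time $\theta\le\tau$ is $v(Y_\theta)$.

(b) $E\int_0^\tau e^{-\rho t}\big(|\mathcal Lv_\varepsilon(Y)|\,dt+dD^{v_\varepsilon}\big)\to0$ as $\varepsilon\to0$.

(c) $\Psi\ge0$ at almost every time $t<\tau$ with $Y_t>0$.

(d) The function $v$ is affine between $\bar Y_t$ and $Y_t$.

(e) $d\langle Y^c\rangle=s^2dt$ while $Y$ is in an open interval on which $v''$ is bounded above by a negative constant.

*Proof.* For $w=v$, inequality (6) and Jensen's inequality $Ev(Y_0)\le v(y)$ become equalities in the limit. This gives (b) and the first two claims of (a). For the third, stop (5) at $\theta$ and apply Lemma 1 conditionally to the continuation. Claims (c)–(e) follow from (b) by Fatou's lemma. For (c), use $\mathcal Lv_\varepsilon\le\Psi_{v_\varepsilon}\to\Psi$. ∎

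### Regularity

By right-continuity, every degenerate control at every $y>0$ has $\Psi\le0$. Let $G$ be the set of $y>0$ where some degenerate control has $\Psi=0$. Let $G_\pm\subset G$ be the set where this control can be chosen with $\pm\mu\ge0$. For such a control, $\eta$ is the unique maximiser of $F(\eta)-\delta p\eta$. In particular $p<0$ on $G_-$, since $\mu\le0$ forces $\eta\ge y>0$.

At a positive point of $S$, concavity and $v\ge F$ give differentiability, with $v'=F'$. The inequality for idle controls then yields
$$k(y)\le m\qquad\text{for }y\in S\setminus\{0\}.\tag{8}$$

**Lemma 4.**

(a) Every kink of $v$ lies in $G_+$. There are at most as many kinks as gaps of $B$.

(b) The sets $G_\pm$ are closed in $(0,\infty)$. On each compact subset of $(0,\infty)\setminus G_\mp$ there is $C$ such that
$$\Psi\ge0\quad\Longrightarrow\quad\pm\mu+Cs^2\ge1/C.\tag{9}$$

(c) On $O=(0,\infty)\setminus(S\cup G)$, the derivative $v'$ is locally Lipschitz and $v''=-Q$ almost everywhere. Here $Q(y)$ is the supremum of $2\Psi^+/s^2$ over controls at $y$ with $s>0$.

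*Proof.* We first prove a touching property:

> If a parabola $\phi$ with $\phi''=-q<0$ touches $v$ locally from above at $y\notin S$, then some control satisfies $\Psi_v(y,\phi'(y))\ge qs^2/2$.

Otherwise, by compactness, the reverse inequality holds with a uniform margin near $y$. Decrease $q$ slightly, so that the contact is strict. Near $y$, replace $v$ by $\min(v,\phi-\kappa)$. For small $\kappa>0$ the result is concave and at least $F$. It satisfies the supersolution inequality where it was changed, because of the margin. It also satisfies it elsewhere, because the nonlocal term has only decreased. This contradicts Lemma 2.

(a) Let $y$ be a kink, with one-sided slopes $p_+<p_-$, and take $p'\in(p_+,p_-)$. Letting $q\to\infty$ in the touching property gives a degenerate control with
$$0\le\Psi_v(y,p')=\Psi_v(y,p_+)+\mu(p'-p_+).$$
Thus $\mu\ge0$. Letting $p'\downarrow p_+$ shows that $y\in G_+$.

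Suppose that (2) has a unique solution for $(z,x)=(0,y)$. Every degenerate control at $y$ is then a limit of degenerate controls with $x<y$, so $\Psi_v(y,p_-)\le0$ as well. The control found above therefore has $\mu=0$ and $\Psi_v(y,\cdot)\equiv0$. Its $\eta$ maximises $F(\eta)-\delta p'\eta$ for a whole interval of slopes $p'$, which forces $\eta=0$. But then $\mu\ge ry>0$, a contradiction.

So (2) has two solutions at $(0,y)$. By strict convexity their $b$-components are the endpoints of a gap of $B$, and this gap determines $y$.

(b) Take $y_n\to y>0$ and controls with $\Psi\ge0$, $s_n\to0$ and $\limsup\mu_n\le0$. A subsequence converges to a degenerate control with $\mu\le0$ and $\Psi_v(y,p')\ge0$ for some $p'\ge v'(y)$. Lowering $p'$ to $v'(y)$ does not decrease $\Psi_v$. Hence $y\in G_-$.

If instead $\liminf\mu_n\ge0$, then $y\in G_+$. This follows from (a) at a kink, and from continuity of $v'$ elsewhere. These two facts give both assertions.

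(c) On compact subsets of $O$, controls with $\Psi\ge0$ have $s$ bounded away from zero. So $Q$ is locally bounded, and its supremum is attained where $Q>0$. No parabola with $q>Q(y)$ touches $v$ from above at $y$. Hence $v+Cy^2/2$ is locally convex for a suitable $C$, and $-v''\le Q$ almost everywhere. The reverse inequality is the supersolution property. ∎

Concavity gives $v(y-x)-v(y)+xp\le0$ and $v(\eta)\le v(y)+p(\eta-y)$. Consequently every control satisfies
$$\Psi/\rho\le a-b+\delta p\,h-(v-F)(\eta)+(\delta-1)\,p\,(y-\eta).\tag{10}$$
In particular,
$$G_-=\varnothing\quad\text{if }r<\rho,\text{ or if }r=\rho\text{ and }m>0.\tag{11}$$
To see this, note that at a point of $G_-$ we have $a=0$, $p<0$ and $\eta\ge y$. For $\delta\le1$, every term on the right of (10) is then nonpositive, so all of them vanish. This is impossible if $m>0$. If $m=0$ and $\delta<1$, it gives $\eta=y\in S$, contradicting (8).

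## 4. Proof of Theorem 1

Only existence remains. The optimal feedback may be discontinuous and degenerate, so we need the following lemma. We use the standard facts on local times in [10, Chapter VI].

**Lemma 5.** Let $G\subset\mathbb R$ be closed and let $\mu,s$ be bounded Borel functions. Suppose that $s=0$ on $G$, that $s$ is locally bounded below by positive constants off $G$, and that $\mu+Cs^2\ge1/C$. From every starting point, the equation
$$dY=\mu(Y)dt+s(Y)dW$$
has a weak solution whose left local time vanishes at each point of $G$.

*Proof.* A Girsanov transformation with bounded kernel $Cs$, followed by a time change with rate $\mu+Cs^2$, reduces the problem to $\mu=1$.

Let $s_n$ be the minimum of $n\operatorname{dist}(\cdot,G)$ and a mollification of $s$ at scale $1/n$. Let $Y^n$ solve the resulting Lipschitz equation. For each $g\in G$, the half-line $[g,\infty)$ is invariant for $Y^n$.

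The laws of $Y^n$ are tight. In any limit $Y$, the process $Y_t-t$ is a continuous martingale. Moreover, once $Y$ has exceeded a point $g\in G$, it stays in $[g,\infty)$.

Tanaka's formula bounds the expected local times of $Y^n$ uniformly. Hence
$$E\int_0^T|f(Y^n)|\,dt\le C_T\|f\|_{L^1}$$
for large $n$ and all $f$ supported in a fixed compact subset of $G^c$. The bound passes to $Y$. Since $s_n\to s$ almost everywhere, we can pass to the limit in the martingale problem off $G$. Thus $d\langle Y\rangle=s^2(Y)dt$ on $\{Y\notin G\}$.

Fix $g\in G$. After $Y$ first exceeds $g$, its left local time $\ell^{g-}$ cannot grow. Before that, its right local time $\ell^g$ is zero. Since $\ell^g-\ell^{g-}=2\int1_{\{Y=g\}}dt\ge0$, we get $\ell^{g-}=0$ throughout. The occupation formula now gives $\int1_G(Y)d\langle Y\rangle=0$, which completes the proof. ∎

**The feedback.** Let $G_0=G_+\cap G_-$. We construct $Y$ in an auxiliary time, together with a real clock $T$. The real clock runs at unit speed except during lotteries. Make the following Borel choices.

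- On $S$, terminate.
- On $O\cap\{Q>0\}$, use a control with $s>0$ and $\Psi=s^2Q/2$.
- On $O\cap\{Q=0\}$, run a lottery: stop the real clock and let $Y$ move as a Brownian motion.
- On $G\setminus(S\cup G_0)$, use a degenerate control with $\Psi=0$.
- On $G_0\setminus S$, time-share two such controls so that the average of $\mu$ is zero. Then $Y$ rests until the next accident.

If $B=\{m\}$, the degenerate control with $\Psi=0$ is unique, so no time-sharing occurs. If $r\le\rho$ and $m>0$, then $G_0$ is empty by (11).

**The process.** Each point outside $S\cup G_0$ lies inside a compact interval that avoids $S$ and one of $G_\pm$. By (9), Lemma 5 or its mirror image gives a solution there. Concatenate these solutions at exit times, using a locally finite cover and a measurable selection of their laws. Insert accidents at rate $\lambda$ in real time, with jump $-x$.

The process
$$e^{-rT}Y+\int re^{-rT}(\eta-h)\,dT\tag{12}$$
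is a local martingale bounded below. So, on the event that real time stays bounded, $Y$ converges and has finite quadratic variation. On that event there are finitely many accidents, and the total lottery time is finite. We can therefore continue from the limit unless it lies in $S$. Thus the construction either reaches $S$, at a real time $\tau$, or runs for infinite real time.

**Optimality.** Consider
$$Z=e^{-\rho T}v(Y)+\int\rho e^{-\rho T}(a-b+F(\eta))\,dT.$$
Apply the Itô–Tanaka formula with right derivatives and left local times. By Lemma 5, the part of $v''$ carried by $G$ contributes nothing. On the intervals where the mirror lemma is used, $v$ has no kinks, so the choice of local time is immaterial. By Lemma 4(c) and our choice of controls, all other finite-variation terms cancel.

Thus $Z$ is a local martingale bounded above, and $EZ_\theta\ge v(y)$ for every stopping time $\theta$. With (4), this gives
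$$\sup_\theta E\Big[e^{-\rho T_\theta}Y_\theta^\gamma+\int_0^\theta e^{-\rho T}\eta^\gamma\,dT\Big]<\infty.$$
Since $\gamma r>\rho$, the process (12) is bounded in $L^\gamma$, and $e^{-rT}Y\to0$ on $\{\tau=\infty\}$.

Now change to real time. Optional sampling gives (3) and $EY_0=y$. Equation (1) holds with $M$ collecting the lottery increments. Where $s=0$, we define $W$ using an independent Brownian motion. Finally, $EZ_\theta\ge v(y)$, $v\le\bar a$ and $v=F$ on $S$ give $J\ge v(y)$. ∎

## 5. Proofs of Theorems 2 and 3

**Lemma 6.** Suppose that (9) holds, with a fixed sign, on a bounded interval $(l,L)$ with $l>0$. For an optimal contract and a time $t$, let $\theta$ be the minimum of $\tau$ and the first exit from $(l,L)$ after $t$. On $\{t\le\tau,\ l<Y_t<L\}$,
$$P\big(\theta<\infty,\ \pm(Y_\theta-Y_t)\ge0\mid\mathcal F_t\big)>0.$$

*Proof.* Let $\phi(y)=e^{\pm2Cy}$. For the plus sign, modify $\phi$ beyond $L$ so that it stays convex and grows linearly. By Lemma 3(c), inequality (9) and $\lambda\le1$, we have $\mathcal A\phi\ge\phi$ on $(t,\theta)$. By (5), $e^{-t'}\phi(Y_{t'})$ is a local submartingale there.

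If the conclusion failed on an $\mathcal F_t$-event, this process would be bounded on that event and would end strictly below its initial value. That is impossible. ∎

### Proof of Theorem 2

Since $v(y)>0$, the agent works with positive probability. He is idle at almost every time when $Y=0$, because then $z=x=0$. So there are $t$ and $l>0$ such that
$$P(\text{the agent has worked before }t,\ t<\tau,\ Y_t>l)>0.\tag{13}$$

(a) As $p\to-\infty$, we have $\max_{a,b}(a-b+\delta ph)\to-m$. By (4), we can choose $L<L'$, independent of $\rho$ near $r$, such that $v(L)<0$, $v$ is not affine on $[L,L']$, and
$$\max_{a,b}\,\big(a-b+\delta v'(L)h\big)\le-m/2.$$

At points of $(0,L']$ with $p<0$, controls with $\Psi\ge0$ have $|p|$ and $\eta$ uniformly bounded. For $\delta$ close to $1$, the last term of (10) is therefore less than $\frac12\min B$. It follows that $G_-\cap(0,L']=\varnothing$, and that $\Psi<0$ for all controls on $[L,L']$.

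By Lemma 3(c) and right-continuity, $Y$ cannot visit $(L,L')$ before $\tau$. By Lemma 3(a) and (d), it cannot jump over that interval, either initially or later. So $Y<L'$ on $[0,\tau]$. Apply Lemma 6 on $(l,L')$ and on the event (13). With positive probability, $\tau<\infty$ and $Y_\tau\ge Y_t>0$.

(b) Choose $L$ with $v'(L)<-1/(\delta\beta)$. Use (11), Lemma 6 and (13). With positive probability there is a finite time $\theta\ge t$, preceded by work, at which either the contract ends with $Y_\theta>0$, or $Y_\theta\ge L$.

In the second case, let
$$\Delta=E_\theta\int_\theta^\tau re^{-r(t'-\theta)}h\,dt'.$$
Offer the same future payments, driven by independent public noise, and ask for no effort. This gives the agent $Y_\theta+\Delta$. Since $\rho>r$ and $a+m-b\le h/\beta$, it costs the principal at most $\Delta/(\delta\beta)$. Lemmas 1 and 3(a) give
$$v(Y_\theta)\le v(Y_\theta+\Delta)+\frac\Delta{\delta\beta}\le v(Y_\theta)+\Big(v'(L)+\frac1{\delta\beta}\Big)\Delta.$$
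Hence $\Delta=0$, and the agent never works again. ∎

### Proof of Theorem 3

Write
$$\Gamma(y)=v(y)+m-\delta yp-\max_{\eta\ge0}\{F(\eta)-\delta p\eta\}\ \ge0.$$
The best idle control with $x=0$ has $\Psi=-\rho\Gamma$.

**Lemma 7.** Suppose that $\max v>0$, and that either $r>\rho$, or $r<\rho$ and $\beta=0$. On any retirement event of an optimal contract, $\tau<\infty$ and $Y_\tau>0$.

*Proof.* After the retirement time $\theta$, the principal's continuation payoff is nonpositive, so $v(Y)\le0$.

*Case $r>\rho$.* Let $y_1$ be the positive zero of $v$. After $\theta$, the process $Y$ takes values in $\{0\}\cup[y_1,\infty)$. It cannot jump to $0$, by Lemma 3(d). So $Y\ge y_1$ and $p<0$. By (10), at almost every time,
$$(\delta-1)|p|(\eta-Y)\ge m+(v-F)(\eta).\tag{14}$$
Thus $Y$ is a nonnegative supermartingale after $\theta$. It converges, and $\int(\eta-Y)dt<\infty$. If $\tau=\infty$, then (14) forces $m=0$ and $Y_\infty\in S\setminus\{0\}$. This contradicts (8).

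*Case $r<\rho$ and $\beta=0$.* We show that $\tau=\theta$. We have $h(a,b)\ge\max(h(a,m),h(0,b))$. Since $\beta=0$, there are therefore efforts $(a_n,m)$ or $(0,b_n)$ that approach idleness in a direction of zero marginal cost.

Implement them by their first-order conditions. We obtain controls with $g_n=a_n+m-b_n\downarrow0$, $g_n>0$, $h=O(g_n^2)$ and $z,x=O(g_n)$. At almost every point,
$$0\ge\mathcal Lv=-\rho\Gamma+\rho g_n+O(g_n^2).$$
So $\Gamma>0$ almost everywhere.

Suppose $v$ is affine on $[l,l']$. The same estimate, with $n$ large and fixed, gives $\Gamma(l'-)>0$. If the slope is nonpositive, then $\Gamma'=(1-\delta)p\le0$ there, so $\Gamma(l)>0$ as well.

Let $I=\{y>0:\Gamma(y-)=0\}$. If $\Gamma(y)=0$, the best idle control has $\mu>0$ by (11). A kink at $y$ would then give $\Gamma(y-)<0$, so there is none, and $y\in I$. It follows that $I$ is a null set, closed in $(0,\infty)$, containing $\{\Gamma=0\}$.

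Suppose $\theta<\tau$. Let $\theta'>\theta$ be the minimum of $\tau$, $\theta+1$ and the first time after $\theta$ that $Y\le Y_\theta/2$. By Lemma 3(c), $\Gamma(Y)=0$ at almost every time in $[\theta,\theta')$. So $Y$ and its left limits stay in $I$.

By Lemma 3(d), the upper end of a jump cannot belong to $I$. Thus $Y$ is continuous with values in a null set, and hence constant. At this constant value, $\Gamma=0$ and $v'\le0$. So $v$ is not affine on either side of it, and there is no jump at $\theta'$ either. Therefore $\mu=0$ on $(\theta,\theta')$, contradicting (11). ∎

Under the hypotheses of Theorem 3, a positive point of $S$ would exceed $y_\circ$ and violate (8). So $S=\{0\}$, and Lemma 7 excludes retirement.

The best payoff without effort is attained: apply Theorem 1 with $A=\{0\}$ and $B=\{m\}$, where the constructed contract has $z=x=0$. If this payoff equalled $v(y)$ for some $y>0$, we would have an optimal retirement at time $0$. This proves the strict inequality.

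Finally, let $m=0$ and $\delta>1$. Near $0$ we have $p>0$, so $\Gamma\ge0$ reads $v\ge\delta yv'$. Hence $v(\varepsilon)\ge c\,\varepsilon^{1/\delta}$ for small $\varepsilon$, and $v'(0+)=\infty$.

An optimal contract with promise $y>0$ has $Y_\tau=0$ on $\{\tau<\infty\}$. Add $\varepsilon$ to $\eta$ and $Y$, and at time $\tau$ start an optimal contract with promise $\varepsilon$. This gives
$$v(y+\varepsilon)\ge v(y)-C\varepsilon+c\,\varepsilon^{1/\delta}E[e^{-\rho\tau}].$$
Since $v'(y)$ is finite, $\tau=\infty$ almost surely. ∎

## 6. Proof of Theorem 4

In this section and the next, $B=\{m\}$ and $\beta>0$. Then $v$ is $C^1$ on $(0,\infty)$, and $G=\{\Gamma=0\}$. Let $z(a)\ge\beta$ be the least $z$ that implements $a>0$. We have
$$Q=\sup_{a\in A\setminus\{0\}}\frac{2\rho\,(a+\delta p\,h(a)-\Gamma)^+}{(r\sigma z(a))^2},\tag{15}$$
which is a Lipschitz function of $(p,\Gamma)$. As distributions, $v''\le-Q$ on $(0,\infty)$, with equality off $S\cup G$.

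**Lemma 8.** Let $r>\rho$, and suppose that $Q>0$ and $v'<0$ on $[l,L]$. If an optimal contract with promise $y<l$ reaches $[L,\infty)$ with positive probability, then $v''=-Q$ on $(l,L)$.

*Proof.* The function $v$ is strictly concave near $[l,L]$. By Lemma 3, $Y_0<l$, no jump of $Y$ meets $[l,L]$, and $d\langle Y^c\rangle=s^2dt$ there.

In $[l,L]$, idleness has $\mu\le0$ by (10), while work has $s\ge r\sigma\beta$. So $\mu\le Cs^2/2$ along the contract.

Take a continuous $\chi\ge0$ with compact support in $(l,L)$, and put $g_\varepsilon=\chi\,(-v_\varepsilon''-Q)^+$. Since $\Psi\le s^2Q/2$ and $v\in C^1$,
$$s^2g_\varepsilon\le C'|\mathcal Lv_\varepsilon|+o(1)(1+\eta).$$
Let $\phi_\varepsilon$ vanish on $[0,l]$ and solve $\phi_\varepsilon''+C\phi_\varepsilon'=g_\varepsilon$. Then $\phi_\varepsilon'\ge0$.

Let $\theta$ be the minimum of $\tau$, the hitting time of $L$, and a constant large enough that $P(Y_\theta=L)>0$. Itô's formula and Lemma 3(b) give
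$$\phi_\varepsilon(L)\,P(Y_\theta=L)\le\tfrac12E\int_0^\theta s^2g_\varepsilon(Y)\,dt\longrightarrow0.$$
Thus $\int g_\varepsilon\to0$. As $\chi$ is arbitrary, $v''\ge-Q$ on $(l,L)$. ∎

The next lemma is essentially contained in [8, 11]. We include a short proof.

**Lemma 9.** Let $\rho=r$, $m=0$ and $\max v>0$, and let $F'$ be concave. There is $y_{gp}>0$ such that $G=S\setminus\{0\}=[y_{gp},\infty)$. Moreover $-v''(y_{gp}-)=Q(y_{gp})>0$, and $v''<-Q$ on $(y_{gp},\infty)$.

*Proof.* Here $S\setminus\{0\}\subset G$. The set $G$ is nonempty. Otherwise $v''=-Q$ everywhere, and $Q=0$ when $p\le-1/\beta$, which contradicts (4).

A point $y\in G$ with $p\ge0$ would make $v$ linear on $[0,y]$ with positive slope. Then $Q>0=-v''$ there, which is impossible. So $y_{gp}=\min G$ is positive, and $v'(y_{gp})<0$.

On $(0,y_{gp})$ we have $p'=-Q$ and $\Gamma'=(y-\eta)Q$, where $\eta$ maximises $F(\eta)-p\eta$. Hence $|Q'|\le CQ$. Since $v$ is not linear there, $Q>0$ on $(0,y_{gp}]$.

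The equation $\Gamma(y_{gp})=0$ says that the tangent to $v$ at $y_{gp}$ touches $F$ at $\eta$. So $v$ is affine between these two points. Strict concavity near $y_{gp}$ forces $\eta=y_{gp}\in S$. Since $v\ge F$, we also get $Q(y_{gp})\le-F''(y_{gp})$.

With $\Gamma=0$, expression (15) is convex in $p$ and vanishes for very negative $p$. It is therefore strictly increasing where it is positive. As $-F''$ is nondecreasing, $F$ satisfies $F''<-Q$ beyond $y_{gp}$, with $Q$ computed from $F$. Replacing $v$ by $F$ there gives a supersolution. So $v=F$ there, by Lemma 2. ∎

*Proof of Theorem 4.* Take any sequence $(\rho_n,m_n)\to(r,0)$ with $\delta_n>1$. Denote the associated objects by $v_n,Q_n$, and those for $(r,0)$ by $v_0,Q_0$. Comparing discount factors contract by contract gives
$$v_n\le v_0/\delta_n+\bar a(1-1/\delta_n).$$
Simple contracts give $\liminf v_n\ge v_0$. By concavity, $v_n$, $v_n'$ and $Q_n$ converge locally uniformly on $(0,\infty)$.

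Fix $L>y_{gp}$ such that, on $[y_{gp},L]$, we have $Q_0>0$ and $(F')^2/(2Q_0)<c_*+\varepsilon$. For large $n$, no optimal contract with promise $y$ reaches $[L,\infty)$. Otherwise Lemma 8 would give $v_0''=-Q_0$ on $(y_{gp},L)$ in the limit, contradicting Lemma 9.

*Suppose $m_n\ge(c_*+\varepsilon)(\delta_n-1)^2$.* We claim that $G_-\cap(0,L]$ is empty for large $n$. If not, take points $y_n$ in these sets. They have $p_n<0$, so they stay away from $0$. By Lemma 9, along a subsequence $y_n\to\bar y\in[y_{gp},L]$. The corresponding $\eta_n$ also tend to $\bar y$.

Put $d_n=\eta_n-y_n\ge0$ and $q=Q_0(\bar y)$. From $v_n''\le-Q_n$ we get
$$F(\eta_n)\le v_n(\eta_n)\le v_n(y_n)+p_nd_n-\tfrac12(q-o(1))d_n^2.$$
The equation $\Gamma=0$ reads $m_n=F(\eta_n)-v_n(y_n)-\delta_np_nd_n$. Hence
$$m_n\le(\delta_n-1)|p_n|d_n-\tfrac12(q-o(1))d_n^2\le\Big(\frac{F'(\bar y)^2}{2q}+o(1)\Big)(\delta_n-1)^2.$$
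This contradicts the choice of $L$ and proves the claim. Lemma 6 and (13) now give a golden parachute, since $L$ is never reached.

*Suppose that for each $n$ some optimal contract with promise $y$ has a golden parachute.* Let $y_n$ be the least positive point of $S$. By Lemma 7 this point exists, and the contract reaches $[y_n,\infty)$. Since $L$ can be taken arbitrarily close to $y_{gp}$, and $v_0>F$ on $(0,y_{gp})$, we have $y_n\to y_{gp}$. By Lemma 8, $v_n''=-Q_n$ on $(l,y_n)$ for a fixed $l<y_{gp}$.

Put $q=Q_0(y_{gp})$ and $d_n=(\delta_n-1)|F'(y_{gp})|/q$. Apply $\Psi\le0$ at $y_n-d_n$ to the idle control with $\eta=y_n$. Since $F(y_n)=v_n(y_n)$,
$$\begin{aligned}m_n&\ge v_n(y_n)-v_n(y_n-d_n)-\delta_nd_nv_n'(y_n-d_n)\\&=(\delta_n-1)\big(|F'(y_{gp})|+o(1)\big)d_n-\tfrac12(q+o(1))d_n^2\\&=(c_*+o(1))(\delta_n-1)^2.\end{aligned}$$
This proves the second assertion. ∎

## 7. Proof of Theorem 5

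The following lemma says that a Brownian filtration cannot support sticky reflection, even with arbitrary adapted coefficients. The use of two correlated copies comes from [12, 13].

**Lemma 10.** Consider the filtration generated by a finite-dimensional Brownian motion $W$ and an independent initial $\sigma$-field. Let $\theta$ be a bounded stopping time. Suppose $R\ge0$ is adapted, $R_0=0$, and
$$dR=\mu\,dt+s\cdot dW\quad\text{on }[0,\theta].$$
Assume that $\mu,s$ are bounded and that $|s|\ge s_0>0$ on $\{R>0\}$. If $\mu>0$ on $\{R=0\}$, then $R$ spends zero time at $0$.

*Proof.* For $\kappa\in(0,1)$, let $\tilde W=\kappa W+\sqrt{1-\kappa^2}\,W^\perp$, with $W^\perp$ an independent copy of $W$. A tilde denotes the same functional of $\tilde W$ and the unchanged initial data. Every integrable functional satisfies $\tilde\xi\to\xi$ in $L^1$ as $\kappa\uparrow1$, by approximation with continuous functionals.

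We work on $[0,\theta\wedge\tilde\theta]$. Put $\Sigma=R+\tilde R$ and $g=R\wedge\tilde R$.

*Step 1.* On $\{g>0\}$, the covariance matrix of $(R,\tilde R)$ is at least $(1-\kappa)s_0^2$ times the identity. The function $f_\varepsilon=(R^2+\tilde R^2+\varepsilon)^{1/2}$ is convex in $(R,\tilde R)$. Its gradient is bounded by $1$, and its Laplacian is at least $1/f_\varepsilon$. Itô's formula, followed by $\varepsilon\to0$, gives
$$E\int1_{\{g>0\}}\Sigma^{-1}dt<\infty.\tag{16}$$

*Step 2.* Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. With $\chi$ and its derivatives evaluated at $\Sigma/\varepsilon$,
$$g\chi=\int\chi\,dg+\int\frac g\varepsilon\chi'\,d\Sigma+\int\frac g{2\varepsilon^2}\chi''\,d\langle\Sigma\rangle+\int\frac{\chi'}\varepsilon\,d\langle g,\Sigma\rangle.$$
As $\varepsilon\to0$, the left side tends to zero. So does the second integral, by dominated convergence for stochastic integrals. Since $d\langle g\rangle\le C1_{\{g>0\}}dt$, the last two integrals are bounded by
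$$C\int1_{\{g>0,\ \Sigma\le\varepsilon\}}\Sigma^{-1}dt,$$
which tends to zero by (16). Hence $\int1_{\{\Sigma=0\}}dg=0$.

*Step 3.* By Tanaka's formula with $\operatorname{sgn}0=0$,
$$d|R-\tilde R|=\operatorname{sgn}(R-\tilde R)\,d(R-\tilde R)+d\ell,$$
where $\ell$ is nondecreasing. Also $|R-\tilde R|=\Sigma-2g$, and the martingale part of $\Sigma$ does not charge $\{\Sigma=0\}$. Step 2 therefore gives
$$\int1_{\{\Sigma=0\}}d\ell=\int1_{\{\Sigma=0\}}(\mu+\tilde\mu)\,dt.$$
Consequently
$$E\int1_{\{R=\tilde R=0\}}(\mu+\tilde\mu)\,dt\le E|R-\tilde R|_{\theta\wedge\tilde\theta}+E\int|\mu-\tilde\mu|\,dt.$$
As $\kappa\uparrow1$, the right side tends to $0$. The left side tends to $2E\int_0^\theta1_{\{R=0\}}\mu\,dt$. ∎

*Proof of Theorem 5.* The values for $m$ and for $0$ differ by at most $m$. So $\max v>0$ for small $m$.

*Step 1: there is an interval on which the agent must be idle.* Let $\hat y$ be the least maximiser of $v$. On $(0,\hat y)$ we have $p>0$, $v>F$ and $\Gamma=v+m-\delta yp$. Also $\Gamma>0$ wherever $p=0$.

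Let $Q^\circ(p)$ denote (15) with $\Gamma=0$. For $p>0$, the ratio $Q^\circ(p)/p$ is positive and nonincreasing in $p$. Therefore
$$f(y)=\delta y\,Q^\circ(p)/p-(\delta-1)$$
is strictly increasing on $(0,\hat y)$.

Suppose $(l,l')$ is a component of the complement of $G$ with both endpoints in $G\cap(0,\hat y)$. On it, $\Gamma'=(1-\delta)p+\delta yQ$. The inequalities $\Gamma'(l+)\ge0\ge\Gamma'(l'-)$ give $f(l)\ge0\ge f(l')$, which is impossible. So $G\cap(0,\hat y)$ is an interval.

In its interior, $v$ is smooth and $-v''=(\delta-1)p/(\delta y)$. The inequality $-v''\ge Q$ says that $f\le0$ there. Since $f$ is strictly increasing, $-v''>Q$ throughout the interior.

This interior is nonempty when $m=0$. Otherwise $-v''=Q\le C(1+v')$ on $(0,\hat y)$, which gives $v'(0+)<\infty$ and contradicts Theorem 3. It is also nonempty for small $m>0$. Otherwise the equation $v''=-Q$ would pass to the limit along a sequence $m\to0$, contradicting the strict inequality just proved for $m=0$.

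Let $y_*<\hat y$ be the right endpoint of this interval.

*Step 2: every optimal contract is sticky at $y_*$.* Since $Q(y_*)>0$, Lemma 3 shows that no jump of $Y$ meets a small neighbourhood of $y_*$. It also shows that $d\langle Y^c\rangle=s^2dt$ there. In this neighbourhood the following statements hold at almost every time.

- Below $y_*$, Lemma 3(b) gives $0=\mathcal Lv\le s^2(v''+Q)/2$. So $s=0$, $\eta=0$ and $dY=rY\,dt$.
- At $y_*$, the occupation formula gives $s=0$. So $\eta=0$ and $\mu=ry_*>0$.
- Above $y_*$, we have $\Gamma>0$. So the agent works, $s\ge r\sigma\beta$, and $\mu$ is bounded.

By the first statement, $Y$ cannot pass from $y_*$ to lower values.

*Step 3: every optimal contract hits $y_*$ with positive probability.* Let $I=\{v>0\}$ if $m>0$, and $I=(0,\infty)$ if $m=0$. Then $I\cap S=\varnothing$, so the contract cannot end in $I$. Also $Y_0\in I$ with positive probability.

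The set $G_-$ does not meet $(0,y_*]$, because $p>0$ there. Points of $G$ above $y_*$ have $p<0$. Their idle drift is strictly negative by (14), so they are not in $G_+$. Just above $y_*$, only working controls have $\Psi\ge0$.

Thus (9) holds with the plus sign on each $(l,y_*)$ with $l>0$, and with the minus sign on each $(y_*,L)$ with $L\in I$. By Lemma 6 and the absence of jumps across $y_*$, the hitting time $\theta_1$ of $y_*$ is finite with positive probability.

*Step 4: the contract is not classical.* Suppose it is, and choose $T$ with $P(\theta_1\le T)>0$. Pass to the zero-effort measure, which is equivalent on $\mathcal F_{T+1}$, and condition on $\{\theta_1\le T\}$. Put $\mathcal F_{\theta_1}$ and all the jump noise into the initial $\sigma$-field.

Let $R_t=Y_{\theta_1+t}-y_*$, stopped at time $1$ or on reaching a small positive level. The change of measure alters its drift by a bounded amount, and leaves the drift unchanged on $\{R=0\}$. By Step 2 and martingale representation, Lemma 10 applies. So $R$ spends zero time at $0$.

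Its volatility is therefore bounded away from zero at almost every time. Girsanov's theorem then makes $R$ a nonnegative local martingale started at $0$. Hence $R\equiv0$, a contradiction. ∎

**Remark (preventable accidents).** Theorems 4 and 5 also hold for any compact $B\subset(0,m]$ containing $m$, with the cost $h(a)+1/b-1/m$ used in [7].

Indeed, inducing $b<m$ then requires $x\ge r/m$, and hence $y\ge r/m$. For small $m$, the value $v$ of the model with $B=\{m\}$ has $v'\le-1$ at such points, by (4). Replacing $(b,x)$ by $(m,0)$ increases $\Psi$ by at least $(m-b)(r/m^2-\rho)>0$. By Lemma 2 the two models have the same value. By Lemma 3(b), no optimal contract uses prevention.

## References

1. A. Bovo, T. De Angelis, S. Villeneuve, *A continuous-time dynamic contracting problem with limited liability and finite horizon*, arXiv:2609.18287.
2. X. Chen, S. Qian, G. Qiao, *Classical value function regularity in optimal contract design with quadratic effort cost*, arXiv:2503.08503.
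3. H.-J. Engelbert, G. Peskir, *Stochastic differential equations for sticky Brownian motion*, Stochastics 86 (2014).
4. B. Grochulski, Y. Zhang, *Termination as an incentive device*, Theoretical Economics 18 (2023), 381–419.
5. N. Hernández Santibáñez, *Principal–multiagents problem under equivalent changes of measure: general study and an existence result*, arXiv:2208.11575.
6. D. Kršek, D. Possamaï, *Randomisation with moral hazard: a path to existence of optimal contracts*, arXiv:2311.13278.
7. D. Possamaï, C. Rossato, *Golden parachutes under the threat of accidents*, arXiv:2312.02101.
8. D. Possamaï, N. Touzi, *Is there a golden parachute in Sannikov's principal–agent problem?*, Mathematics of Operations Research, doi:10.1287/moor.2022.0305; arXiv:2007.05529.
9. S. Qian, G. Qiao, *Regularity of a multidimensional principal–agent problem with separable effort costs*, arXiv:2609.18770.
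10. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
11. Y. Sannikov, *A continuous-time version of the principal–agent problem*, Review of Economic Studies 75 (2008), 957–984.
12. B. Tsirelson, *Triple points: from non-Brownian filtrations to harmonic measures*, Geometric and Functional Analysis 7 (1997).
13. J. Warren, *On the joining of sticky Brownian motion*, Séminaire de Probabilités 33 (1999), 257–266.
14. J. Y. Zhu, *Optimal contracts with shirking*, Review of Economic Studies 80 (2013).
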